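\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Hh}{\mathbf H}
\newcommand{\Nn}{\mathbf N}
\newcommand{\U}{\mathbf U}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathbf W}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Id}{\mathbf I}
\newcommand{\x}{\mathbf x}
\newcommand{\n}{\mathbf n}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\e}{\mathbf e}
\newcommand{\av}{\mathbf a}
\newcommand{\bv}{\mathbf b}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Radial Symmetry on Shells by a Sum of Squares]{Radial Symmetry on Shells in the Landau-de Gennes Theory by a Sum of Squares}
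\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Canevari, Ramaswamy and Majumdar. They state that the radial hedgehog is the only Landau-de Gennes minimizer on a spherical shell with radial boundary data (i) if the shell is thin, at any temperature below the supercooling temperature, and (ii) if the temperature is low enough, whatever the width of the shell. Both proofs start from an exact identity in which the bulk energy appears as a sum of two squares. Case (i) follows at once. In case (ii) we add a null Lagrangian and a compactness argument, which also repairs a sign error in the original proof.
\end{abstract}

\maketitle

\section{Introduction}

In a nematic liquid crystal the molecules flow freely, but their long axes tend to be parallel. The Landau-de Gennes theory records this order in a symmetric traceless matrix field $\Q$, and identifies the ground states with the minimizers of an elastic plus bulk energy~\cite{dg}. When the molecules are anchored normally to a sphere, the natural candidate is the radial hedgehog, in which they point along rays from the centre.

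The hedgehog is the counterpart of the degree-one Ginzburg-Landau vortex. That vortex is minimizing on thin planar annuli, by work of Golovaty and Berlyand~\cite{gb}, and on balls, by recent work of Ignat and Nguyen~\cite{in}. A $\Q$-tensor has more room to break the symmetry. The hedgehog with a melted core is stable near the supercooling temperature~\cite{insz}, but unstable at low temperatures~\cite{gm}.

On a spherical shell there is no core. Canevari, Ramaswamy and Majumdar~\cite{crm} stated the two theorems below for this geometry. The reduced temperature $t\ge0$ increases as the sample is cooled; the remaining notation is explained in Sections~\ref{sec:prelim} and~\ref{sec:RH}.

\begin{theor}\label{th:1}
Let $\Omega=\{\x\in\Rr^3\colon 1\le|\x|\le R\}$ with $1<R\le R^*$, where $R^*\approx2.2$ is defined in Section~\ref{sec:RH}. For every $t\ge0$, the radial hedgehog is the only minimizer of Problem~\eqref{LG}.
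\end{theor}

The hypothesis in~\cite{crm} is $R<\min\{\exp(4\pi^2/23),R^*\}$, so Theorem~\ref{th:1} covers their whole range.

\begin{theor}\label{th:2}
There is a number $\tau\ge0$ such that, for all $t\ge\tau$ and all $R>1$, the radial hedgehog is the only minimizer of Problem~\eqref{LG}.
\end{theor}

We know of no proofs other than those in~\cite{crm}. There, the energy is expanded in five components along a moving frame. For Theorem~\ref{th:1}, the cubic terms are handled by two changes of variables and a constrained minimization. For Theorem~\ref{th:2}, the authors use the mode decomposition of~\cite{insz} and then find all critical points of a quartic polynomial in three variables.

We use none of these steps. The Cayley-Hamilton theorem expresses $\tr\Q^3$ through the squared norm of a matrix, and this turns the nonlinear part of the energy difference into a sum of two squares (Proposition~\ref{prop:id}). Theorem~\ref{th:1} then takes a few lines, in Section~\ref{sec:thin}.

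Theorem~\ref{th:2} is proved in Section~\ref{sec:t}. For large $t$, the same two squares show that no field close to the hedgehog in $L^6$ can compete with it. It remains to see that minimizers are close to the hedgehog, uniformly in~$R$. This global step has no analogue in~\cite{crm}, and the inequality that takes its place there is false (Remark~\ref{rem:gap}). We carry it out with Lin's null Lagrangian~\cite{lin} and a rescaling argument modelled on that of Bianchi and Egnell~\cite{be}. No regularity theory for minimizers is needed. Apart from textbook facts, the only result that we quote is the orientability of $W^{1,2}$ line fields on a ball~\cite{bz}.

Several other ingredients are borrowed. The bounds on the radial profile, and the plan of the proof of Theorem~\ref{th:1}, come from~\cite{crm}. Division by the profile is the device of~\cite{lm,insz}, also used in~\cite{crm}. A Landau-de Gennes potential written as the squared norm of a quadratic matrix polynomial appears in Golovaty and Montero~\cite{gmo}. Closest to our global step is the work of Bousquet and Lamy~\cite{bl}, who prove stability of $\x/|\x|$ modulo translations among unit vector fields with one singularity.

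\section{Preliminaries}\label{sec:prelim}

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with $\U\cdot\W=\tr(\U\W)$. Repeated indices are summed, and a comma denotes differentiation. We write $r=|\x|$, $\n=\x/r$ and
\[
\mathcal N:=\Big\{\sqrt{\tfrac32}\big(\uu\otimes\uu-\tfrac13\Id\big)\colon \uu\in S^2\Big\},
\qquad
\Nn(\x):=\sqrt{\tfrac32}\big(\n\otimes\n-\tfrac13\Id\big).
\]
Then $|\Nn|=1$, $\partial_r\Nn=0$ and $-\Delta\Nn=6\Nn/r^2$. For $t\ge0$ let
\[
h_+:=\frac{3+\sqrt{9+8t}}4\ge\frac32,\qquad\text{so that}\qquad t+3h_+=2h_+^2 .
\]
In the units of~\cite{crm}, the energy is $I[\Q]:=\int_\Omega\frac12|\nabla\Q|^2+F(\Q)$, where
\[
F(\Q):=\frac t8\big(1-|\Q|^2\big)^2+\frac{h_+}8\big(1+3|\Q|^4-4\sqrt6\tr\Q^3\big),
\]
and the problem is
\begin{equation}\label{LG}\tag{LG}
\min_{\Q\in\mathcal A}I[\Q],\qquad
\mathcal A:=\{\Q\in W^{1,2}(\Omega;S_0)\colon \Q=\Nn\text{ on }\partial\Omega\}.
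\end{equation}

Our two squares are those of
\[
\Pp(\U):=\sqrt6\big(\U^2-\tfrac13|\U|^2\Id\big)-\U
\qquad\text{and}\qquad \sigma(\U):=|\U|^2-1 .
\]
Both quantities vanish on $\mathcal N$. For $\U\in S_0$, the Cayley-Hamilton theorem gives $\tr\U^4=\frac12|\U|^4$. Hence $|\Pp|^2=|\U|^4-2\sqrt6\tr\U^3+|\U|^2$, that is,
\begin{equation}\label{cubic}
2\sqrt6\tr\U^3=2+3\sigma+\sigma^2-|\Pp|^2 .
\end{equation}
Substituting this in the definition of $F$, we get
\begin{equation}\label{F}
F=\frac{h_+}4\Big(|\Pp|^2+(h_+-1)\sigma^2\Big).
\end{equation}

In particular $F\ge0$, and \eqref{LG} has a minimizer by the direct method. Every minimizer satisfies $|\Q|\le1$. Indeed, if $|\U|=1$ then $\sqrt6\tr\U^3\le1$ by~\eqref{cubic}, so $F(s\U)$ is strictly increasing in $s\ge1$. The $1$-Lipschitz truncation $\Q\mapsto\Q/\max\{1,|\Q|\}$ therefore lowers the energy unless $|\Q|\le1$ a.e.

\section{The Radial-Hedgehog Solution}\label{sec:RH}

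The radial hedgehog is $\Hh:=h(r)\Nn$, where $h$ minimizes $I[h\Nn]$ subject to $h(1)=h(R)=1$. The profile $h$ is a smooth solution of
\begin{equation}\label{ode}
h''+\frac2rh'-\frac6{r^2}h=hf(h),\qquad f(h):=\frac t2(h^2-1)+\frac{3h_+}2(h^2-h).
\end{equation}
With $f$ replaced by $0$, the solution of the same boundary value problem is
\[
\eta(r):=\frac{(R^3-1)r^2+(R^2-1)(R/r)^3}{R^5-1}>0 .
\]
Note that $\min\eta\ge(R^3+R^2-2)/(R^5-1)\to1$ as $R\to1$. Following~\cite{crm}, we require of $R^*>1$ that $\eta\ge2/3$ on $[1,R]$ whenever $1<R\le R^*$, and we take the largest such number. For $R=9/4$ one finds $\eta(3/2)=36/55<2/3$. Thus $R^*<9/4$.

\begin{proposition}\label{prop:h}
For all $R>1$ and $t\ge0$, we have $\eta\le h\le1$ and $t(1-h^2)\le12$.
\end{proposition}

\begin{proof}
Truncation gives $|h|\le1$. Since $F(|s|\Nn)<F(s\Nn)$ for $s<0$, also $h\ge0$. So $hf(h)\le0$, and by~\eqref{ode} the function $h-\eta$ cannot have a negative minimum. In particular $h>0$. As $h\le 1$, the minimum of $h$ is attained at an interior point, and there \eqref{ode} gives $0\le 6/r^2+f(h)\le6-\frac t2(1-h^2)$.
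\end{proof}

\subsection{Energy Expansion}

\begin{proposition}\label{prop:id}
Given $\Q\in\mathcal A$, write $\Q=h\U$ and $\U=\Nn+\W$, so that $\W\in W^{1,2}_0(\Omega;S_0)$. Then
\begin{equation}\label{id}
\begin{split}
I[\Q]-I[\Hh]={}&\int_\Omega\frac{h^2}2\Big(|\nabla\W|^2-\frac6{r^2}|\W|^2\Big)\\
&+\int_\Omega\frac{h_+h^3}4\Big(|\Pp(\U)|^2+(h_+h-1)\,\sigma(\U)^2\Big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Put $\sigma=\sigma(\U)=2\Nn\cdot\W+|\W|^2$. By the product rule,
\[
|\nabla\Q|^2-|\nabla\Hh|^2=h^2|\nabla\W|^2+2h^2\nabla\Nn\cdot\nabla\W+\nabla h\cdot\nabla(h\sigma).
\]
We integrate the last two terms by parts, using $-\dv(h^2\nabla\Nn)=6h^2\Nn/r^2$ and $\Delta h=h(6/r^2+f(h))$. This gives
\[
\int_\Omega|\nabla\Q|^2-|\nabla\Hh|^2=\int_\Omega h^2\Big(|\nabla\W|^2-\frac6{r^2}|\W|^2-f(h)\sigma\Big).
\]
Next, $|\Q|^2=h^2(1+\sigma)$ and~\eqref{cubic} give
\[
F(\Q)-F(\Hh)=\frac{h^2}2f(h)\sigma+\frac{t+3h_+}8h^4\sigma^2+\frac{h_+h^3}4\big(|\Pp(\U)|^2-\sigma^2\big).
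\]
The terms containing $f$ cancel in $I[\Q]-I[\Hh]$, and $t+3h_+=2h_+^2$.
\end{proof}

\section{Minimality of the Hedgehog on Thin Shells}\label{sec:thin}

If $w(1)=w(R)=0$, the substitution $w=r^{-1/2}y(\log r)$ and Wirtinger's inequality give
\begin{equation}\label{hardy1}
\int_1^Rr^2w'^2\dd r=\int_0^{\log R}\Big(y'^2+\frac{y^2}4\Big)\dd s
\ge\Big(\frac{\pi^2}{\log^2R}+\frac14\Big)\int_1^Rw^2\dd r .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:1}]
By Proposition~\ref{prop:h} we have $2/3\le h\le1$. Hence $h_+h\ge1$, and the second integral in~\eqref{id} is non-negative. Since $\log R<\log(9/4)<5/6$, the constant in~\eqref{hardy1} exceeds $14$. Applying \eqref{hardy1} along rays, we obtain
\[
2\big(I[\Q]-I[\Hh]\big)\ge\int_\Omega\frac49|\partial_r\W|^2-\frac6{r^2}|\W|^2
\ge\frac29\int_\Omega\frac{|\W|^2}{r^2}.
\]
The right-hand side is positive unless $\Q=\Hh$.
\end{proof}

\section{Minimality of the Hedgehog at Low Temperatures}\label{sec:t}

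To obtain estimates that do not depend on $R$, we extend each $\Q\in\mathcal A$ by $\Nn$ outside $\Omega$. Unless otherwise indicated, integrals and norms in this section are over $\Rr^3$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_6$ for the $L^6$ norm, and $C$ for absolute constants. Let
\[
X:=\{\W\in L^6(\Rr^3;S_0)\colon\nabla\W\in L^2\},\qquad
J[\W]:=\|\nabla\W\|^2-6\|\W/r\|^2 .
\]
The space $X$ is the completion of $C_c^\infty(\Rr^3\setminus\{0\};S_0)$ in the norm $\|\nabla\W\|$. Its elements satisfy the Sobolev and Hardy inequalities
\[
\|\W\|_6\le C\|\nabla\W\|,\qquad \|\W/r\|\le2\|\partial_r\W\| ,
\]
so $J$ is a bounded quadratic form on $X$. We put $\Nn_\av(\x):=\Nn(\x-\av)$. At infinity, $\Nn_\av-\Nn$ is $O(r^{-1})$ and its gradient is $O(r^{-2})$, so $\Nn_\av-\Nn\in X$. By scaling, $\|\Nn_\av-\Nn\|_6=C|\av|^{1/2}$.

We split $\W$ orthogonally into its parts tangent and normal to $\mathcal N$ at $\Nn$:
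\[
\W^\top:=\n\otimes\vv+\vv\otimes\n,\quad\text{where }\vv:=\W\n-(\n\cdot\W\n)\n,
\qquad \W^\perp:=\W-\W^\top .
\]
The first two lemmas say that $g:=(|\Pp|^2+\sigma^2)^{1/2}$ controls the normal part, and that $J$ controls the rest.

\begin{lemma}\label{lem:normal}
The function $g$ vanishes exactly on $\mathcal N$. For $\W\in X$ and $\rho\ge1$,
\[
\|\W^\perp/r\|_{L^2(r>\rho)}\le\|g(\Nn+\W)\|+C\rho^{-1/2}\|\W\|_6^2 .
\]
\end{lemma}

\begin{proof}
The matrix $\U^2-\U/\sqrt6-\Id/3=\Pp/\sqrt6+\sigma\Id/3$ has norm at most $g(\U)$. If it vanishes, each eigenvalue of $\U$ is $2/\sqrt6$ or $-1/\sqrt6$, and $\tr\U=0$ forces $\U\in\mathcal N$.

For $\U=\Nn+\W$, this matrix equals $(\Nn\W+\W\Nn-\W/\sqrt6)+\W^2$. Take an orthonormal basis in which $\sqrt6\,\Nn=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)=\operatorname{diag}(2,-1,-1)$. The bracket has entries $(\lambda_i+\lambda_j-1)W_{ij}/\sqrt6$ (no sum). The factor $\lambda_i+\lambda_j-1$ is $0$ on the entries of $\W^\top$ and $\pm3$ on the others. Therefore $|\W^\perp|\le g(\Nn+\W)+|\W|^2$. We conclude by H\"older's inequality, since $\|1/r\|_{L^6(r>\rho)}=C\rho^{-1/2}$.
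\end{proof}

\begin{lemma}\label{lem:coercive}
For $\W\in X$ we have $J[\W]\ge\frac1{25}\|\nabla\W\|^2-C\|\nabla\W\|\,\|\W^\perp/r\|$.
\end{lemma}

\begin{proof}
By density we may take $\W\in C_c^\infty(\Rr^3\setminus\{0\};S_0)$. We begin with the classical linear stability of $\x/|\x|$ (cf.~\cite{ct}). For a tangent field $\vv$ on $S^2$ with covariant derivative $D\vv$, Bochner's formula reads $\int_{S^2}2\det D\vv=\int_{S^2}|\vv|^2$. As $2\det D\vv\le|D\vv|^2$, the gradient of $\vv$ as an $\Rr^3$-valued map satisfies
\[
\int_{S^2}|\nabla_{S^2}\vv|^2=\int_{S^2}|D\vv|^2+|\vv|^2\ge2\int_{S^2}|\vv|^2 .
\]
Apply this on each sphere to the field $\vv$ that defines $\W^\top$, and add Hardy's inequality. The result is $\|\nabla\vv\|^2\ge\frac94\|\vv/r\|^2$. From $\vv\cdot\n=0$ and $\n\cdot\partial_k\vv=-v_k/r$ we compute $|\W^\top|^2=2|\vv|^2$ and $|\nabla\W^\top|^2=2|\nabla\vv|^2+8|\vv|^2/r^2$. Hence
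\[
\|\nabla\W^\top\|^2\ge\tfrac{25}4\|\W^\top/r\|^2 .
\]

The projection $\W\mapsto\W^\top$ has smooth $0$-homogeneous coefficients, so
\[
|\Delta(\W^\top)-(\Delta\W)^\top|\le C\big(|\nabla\W|/r+|\W|/r^2\big).
\]
Since $(\Delta\W)^\top\cdot\W^\perp=0$, integration by parts and Hardy's inequality bound $|\int\nabla\W^\top\cdot\nabla\W^\perp|$ by $C\|\nabla\W\|\,\|\W^\perp/r\|$. By Hardy's inequality again, the same bound holds for $\|\W^\perp/r\|^2$. Altogether,
\[
\tfrac{25}4\|\W/r\|^2\le\|\nabla\W\|^2+C\|\nabla\W\|\,\|\W^\perp/r\| .
\]
Multiplying by $24/25$ gives the claim.
\end{proof}

For the global step we use the quadratic form
\[
q(\U):=|\nabla\U|^2-2\big(U_{ij,j}U_{ik,k}-U_{ij,k}U_{ik,j}\big),
\]
which is a tensor version of the one in~\cite{lin}. The bracket is a null Lagrangian: two integrations by parts show that, for $\U,\U'\in W^{1,2}_{\mathrm{loc}}$,
\begin{equation}\label{null}
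\int q(\U')-q(\U)=\int|\nabla\U'|^2-|\nabla\U|^2\quad\text{if $\U'-\U$ has compact support.}
\end{equation}
By density, $\int q(\W)=\|\nabla\W\|^2$ for $\W\in X$. The next lemma expresses $J$ through $\int q$, which is invariant under translations.

\begin{lemma}\label{lem:q}
Let $\W\in X$, and suppose that $\U=\Nn+\W$ has unit norm outside some ball. Then $q(\U)\in L^1$ and
\[
\int q(\U)=J[\W]+6\int\frac{\sigma(\U)}{r^2}.
\]
Moreover, $q(\Nn)=0$.
\end{lemma}

\begin{proof}
Let $\phi:=\Nn\cdot\W$ and $d:=\sqrt{3/2}\,n_iW_{ij,j}$. From $n_{i,k}=(\delta_{ik}-n_in_k)/r$ we get
\begin{gather*}
N_{ij,k}W_{ij,k}=\frac{2d-2\partial_r\phi}r,\qquad
N_{ij,j}W_{ik,k}=\frac{2d}r,\qquad
N_{ij,k}W_{ik,j}=\frac{d-2\partial_r\phi}r .
\end{gather*}
So the bilinear form of $q$ takes the value $-6\,\partial_r\phi/r$ on $(\Nn,\W)$. This pointwise formula also applies to $\W=\Nn$, and gives $q(\Nn)=0$. Thus
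\[
q(\U)=q(\W)-12\,\partial_r\phi/r .
\]
We have $2\phi=\sigma(\U)-|\W|^2$, and $\sigma(\U)=0$ outside a ball. By Hardy's inequality and $1/r\in L^2_{\mathrm{loc}}$, both $\phi/r^2$ and $\partial_r\phi/r$ are integrable. On almost every ray, $\phi$ and $\partial_r(r\phi)$ are then in $L^1(\mathrm dr)$, so $r\phi\to0$ at both ends. Hence $-\int\partial_r\phi/r=\int\phi/r^2$, and the formula follows.
\end{proof}

The following is a whole-space form of the minimality of $\x/|\x|$~\cite{bcl,lin}. Its equality case could be deduced from~\cite[Theorem~2.2]{al}, but we prove it directly.

\begin{lemma}\label{lem:rigid}
Let $\W\in X$, and suppose that $\U=\Nn+\W$ takes values in $\mathcal N$. Then $J[\W]\ge0$, and equality implies $\U=\Nn_\av$ for some $\av\in\Rr^3$.
\end{lemma}

\begin{proof}
By Ball and Zarnescu~\cite{bz}, a $W^{1,2}$ map from a ball to $\mathcal N$ has the form $\sqrt{3/2}(\uu\otimes\uu-\Id/3)$ for a $W^{1,2}$ unit vector field $\uu$, which is unique up to a global sign. Exhausting $\Rr^3$ by balls, we represent $\U$ in this way with $\uu\in W^{1,2}_{\mathrm{loc}}(\Rr^3;S^2)$. Then $|\nabla\U|^2=3|\nabla\uu|^2$. At a given point, choose axes with $\e_3=\uu$, so that $u_{3,k}=0$. We find
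\[
\begin{split}
\tfrac13q(\U)&=|\nabla\uu|^2-(\dv\uu)^2+u_{i,k}u_{k,i}\\
&=(u_{1,1}-u_{2,2})^2+(u_{1,2}+u_{2,1})^2+u_{1,3}^2+u_{2,3}^2 .
\end{split}
\]
By Lemma~\ref{lem:q}, $J[\W]=\int q(\U)\ge0$.

Suppose that equality holds. The four squares then vanish a.e. In fixed axes, this means that for some $\alpha,\beta\in L^2_{\mathrm{loc}}$,
\begin{equation}\label{ab}
\partial_k\uu=\alpha(\e_k-u_k\uu)+\beta\,\uu\times\e_k .
\end{equation}
In particular $\dv\uu=2\alpha$, $\curl\uu=2\beta\uu$ and $u_k\partial_k\uu=0$. By~\eqref{null} and the sign of $q$, the field $\uu$ minimizes the Dirichlet energy under compactly supported $S^2$-valued variations. So it solves the harmonic map equation weakly, in its two usual forms
\[
-\Delta\uu=|\nabla\uu|^2\uu,\qquad \partial_k(\uu\times\partial_k\uu)=0 .
\]

We first show that $\beta=0$. By~\eqref{ab}, $\uu\times\partial_k\uu=\alpha\uu\times\e_k+\beta u_k\uu-\beta\e_k$. Testing $\dv(\beta\uu)=0$ against $\varphi u_i\in W^{1,2}$, with $\varphi\in C_c^\infty$, gives $\partial_k(\beta u_k\uu)=0$. The second form of the equation thus becomes $\nabla\beta=-\curl(\alpha\uu)$, so $\beta$ is harmonic. On the other hand,
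\[
3\beta=\tfrac32\,\uu\cdot\curl\uu=\varepsilon_{jkl}U_{ij}U_{il,k},
\]
and the last expression vanishes when $\U$ is replaced by $\Nn$. Subtracting, we get $|\beta|\le C(|\nabla\W|+|\W|/r)\in L^2(\Rr^3)$. Hence $\beta=0$.

Now $\Delta\uu=\nabla\dv\uu$, and the first form of the equation becomes $\nabla\alpha=-\alpha^2\uu$. Together with~\eqref{ab}, this shows that $Y:=(\alpha,\alpha\x-\uu)$ lies in $W^{1,1}_{\mathrm{loc}}(\Rr^3;\Rr^4)$ and satisfies $\partial_kY=-\alpha u_kY$. Also $(1+r)|Y|\ge|\uu|=1$. By the chain rule, $Y/|Y|$ is a constant $(c,\bv)$, and so $\uu=|Y|(c\x-\bv)$. If $c=0$ then $\U$ is constant, which contradicts $\W\in L^6$. Therefore $\U=\Nn_{\bv/c}$.
\end{proof}

We can now locate the fields of low energy.

\begin{proposition}\label{prop:compact}
Let $t_j\to\infty$, and let $R_j>1$ be arbitrary. Suppose that $\Q_j$ is admissible for these parameters, with $|\Q_j|\le1$ and $I[\Q_j]\le I[\Nn]$. Then $\|\Q_j-\Nn\|_6\to0$.
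\end{proposition}

\begin{proof}
We may assume that $h_+=h_+(t_j)\ge2$. By~\eqref{F}, \eqref{null} and $q(\Nn)=0$,
\begin{equation}\label{low}
\int q(\Q_j)+\frac{h_+}2\|g(\Q_j)\|^2\le2\big(I[\Q_j]-I[\Nn]\big)\le0 .
\end{equation}
We claim that $\ell_j:=\inf_\av\|\nabla(\Q_j-\Nn_\av)\|^2$ tends to $0$. Suppose instead that, along a subsequence, $\ell_j$ is bounded away from $0$.

\smallskip
\emph{Step 1 (Rescaling).} Choose $\av_j$ with $\|\nabla(\Q_j-\Nn_{\av_j})\|^2\le2\ell_j$. Set $\U_j(\x):=\Q_j(\av_j+\ell_j\x)$ and $\W_j:=\U_j-\Nn\in X$. Then
\begin{equation}\label{far}
\|\nabla\W_j\|^2\le2,\qquad\|\nabla(\U_j-\Nn_\av)\|\ge1\quad\text{for every }\av .
\end{equation}
Let $K_j:=h_+\ell_j^2/4$, so that $K_j\to\infty$. Rescaling~\eqref{low} and applying Lemma~\ref{lem:q}, we get
\[
J[\W_j]+2K_j\|g(\U_j)\|^2\le6\int\frac{|\sigma(\U_j)|}{r^2}.
\]
Since $|\sigma(\U_j)|\le\min\{1,g(\U_j)\}$, Young's inequality yields
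\[
J[\W_j]+K_j\|g(\U_j)\|^2\le\int\min\Big\{\frac6{r^2},\frac9{K_jr^4}\Big\}=CK_j^{-1/2}.
\]
The sequence $J[\W_j]$ is bounded, by~\eqref{far}. Hence $\|g(\U_j)\|\to0$ and $\limsup J[\W_j]\le0$.

\smallskip
\emph{Step 2 (Strong convergence).} Along a further subsequence, $\W_j\to\W$ weakly in $X$ and a.e. The limit $\Nn+\W$ takes values in $\mathcal N$. Let $\Z_j:=\W_j-\W$ and fix $\rho\ge1$. As $|\Z_j|\le2$, dominated convergence gives $\|\Z_j/r\|_{L^2(r<\rho)}\to0$. Lemma~\ref{lem:normal}, applied to $\W_j$ and to $\W$, gives $\|\Z_j^\perp/r\|_{L^2(r>\rho)}\le o(1)+C\rho^{-1/2}$. Since $\rho$ is arbitrary, $\|\Z_j^\perp/r\|\to0$. By weak convergence and Lemma~\ref{lem:coercive},
\[
J[\W_j]=J[\W]+J[\Z_j]+o(1)\ge J[\W]+\tfrac1{25}\|\nabla\Z_j\|^2+o(1).
\]
Step~1 and Lemma~\ref{lem:rigid} now force $\|\nabla\Z_j\|\to0$ and $\Nn+\W=\Nn_\av$ for some $\av$. This contradicts~\eqref{far}, so $\ell_j\to0$.

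\smallskip
\emph{Step 3 (The hole fixes the centre).} By the Sobolev inequality, there are points $\av_j$ with $\|\Q_j-\Nn_{\av_j}\|_6\to0$. On the unit ball $\Q_j=\Nn$, so $\Nn_{\av_j}\to\Nn$ in $L^6$ there. This implies $\av_j\to0$: otherwise a subsequence of $\Nn_{\av_j}$ would converge a.e.\ to a constant or to some $\Nn_\av$ with $\av\ne0$. Thus $\|\Nn_{\av_j}-\Nn\|_6=C|\av_j|^{1/2}\to0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
If the theorem fails, there are $t_j\to\infty$, radii $R_j>1$ and minimizers $\Q_j$ different from the hedgehogs $\Hh_j=h_j\Nn$. Proposition~\ref{prop:compact} applies to both $\Q_j$ and $\Hh_j$, and $1-12/t_j\le h_j^2\le1$ by Proposition~\ref{prop:h}. So the fields $\W_j:=(\Q_j-\Hh_j)/h_j$, extended by zero outside the shell, satisfy $\|\W_j\|_6\to0$.

We drop the index $j$ and write $g=g(\Nn+\W)$. For large $j$ we have $h^3\ge1/2$ and $h_+h\ge2$, so \eqref{id} gives
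\[
0\ge2\big(I[\Q]-I[\Hh]\big)\ge J[\W]-\frac{12}t\|\nabla\W\|^2+\frac{h_+}4\|g\|^2 .
\]
Since $\W=0$ for $r<1$, Lemma~\ref{lem:normal} with $\rho=1$ and the Sobolev inequality give $\|\W^\perp/r\|\le\|g\|+C\|\W\|_6\|\nabla\W\|$. We insert this in Lemma~\ref{lem:coercive}, and absorb the term $C\|\nabla\W\|\,\|g\|$ by Young's inequality:
\[
0\ge\Big(\frac1{25}-\frac{12}t-\frac C{h_+}-C\|\W\|_6\Big)\|\nabla\W\|^2 .
\]
The bracket tends to $1/25$. Hence $\W=0$ for large $j$, a contradiction.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of Theorem~\ref{th:2} in the arXiv version of~\cite{crm} ends with the inequality $I[\Q]-I[\Hh]\ge h_+\int_\Omega\varphi(\V)$, for all $\Q\in\mathcal A$ and all large $t$. Here $\V=\Q-\Hh$, and $\varphi$ is an explicit function with $\varphi(\V)\ge\frac38|\V|^4-\frac{\sqrt6}2\tr\V^3$. This inequality cannot hold. Fix $R$ and an $\mathcal N$-valued field $\Q\in\mathcal A$ other than $\Nn$. The left-hand side is at most $I[\Q]$, which does not depend on $t$. As $t\to\infty$, $\V$ tends uniformly to $\Q-\Nn$. This matrix is traceless and singular, so its cube has trace zero. The right-hand side therefore tends to $+\infty$. The error is in the preceding display of~\cite{crm}, which bounds $-(\Hh\cdot\V)|\V|^2$ from below, whereas the term to be estimated is $+(\Hh\cdot\V)|\V|^2$.
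\end{remark}

\section{Conclusions}

Both theorems rest on the identity~\eqref{id}. Once $h_+h\ge1$, its only negative term is $-3h^2|\W|^2/r^2$. On a thin shell, the radial derivative absorbs this term. At low temperatures, the two squares confine the field to a neighbourhood of $\mathcal N$. There the only way to deform the hedgehog at no cost is to translate it, and the inner boundary condition prevents this. The threshold $\tau$ is independent of $R$, but it comes from a compactness argument and we obtain no numerical value for it.

\end{document}
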